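\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{No Short Formula for Points on a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Pascal's condition for six points to lie on a conic is a bracket polynomial with two terms. We show that the shortest bracket formula for $\binom{d+2}{2}$ points to lie on a plane curve of degree $d$ has $2^{\Theta(d^2)}$ terms, when formulas may have any degree and use any auxiliary points. The same is true, with $d^n$ in place of $d^2$, for hypersurfaces in a projective space of fixed dimension $n\ge 2$.
\end{abstract}

\setlength{\parskip}{0.8em}

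Pascal's Theorem can be drawn, and it can also be written down. The drawing shows a hexagon inscribed in a conic, with opposite sides meeting in three collinear points. To write it down, let the \emph{bracket} $[abc]$ be the determinant of the homogeneous coordinates of three points $a$, $b$, $c$. Then six points lie on a conic exactly when
\begin{equation}\label{pascal}
C(a,b,c,d,e,f)=[abe][cde][acf][bdf]-[ace][bde][abf][cdf]
\end{equation}
vanishes. A determinant with 720 terms has collapsed to two.

Geometers have long looked for a similar collapse in other cases. In 1870 Reiss \cite{Reiss} expressed the condition for ten points to lie on a cubic with 20 bracket monomials. For ten points on a quadric surface, Turnbull and Young \cite{TY} found a formula with 240 terms, and White \cite{White} reduced it to 138. Such formulas are a source of geometry. Sturmfels and Whiteley \cite{SW} showed that a bracket polynomial can be turned into a synthetic construction after multiplying by a suitable monomial, and Apel and Richter-Gebert \cite{AR} gave another such translation. More recently, Traves and Wehlau \cite{TW} found a direct straightedge test for ten points on a cubic, and Traves \cite{Traves} found a synthetic test for ten points on a quadric. Traves and Wehlau also posed the problem of finding a short bracket expression for 15 points on a quartic.

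Behind that problem is a general question. It is one condition for $N=\binom{d+2}{2}$ points to lie on a curve of degree $d$. How many terms does it take to write this condition down? There are reasons to hope that the answer is small. On a line, the corresponding condition is Vandermonde's determinant, which is a single bracket monomial in every degree. In the plane, von Staudt's arithmetic turns Gaussian elimination into a straightedge test for general points that takes only $O(N^3)$ steps. There is also a great deal of freedom in choosing a formula. Brackets satisfy many relations, a multiple of a polynomial can be much shorter than the polynomial itself, and we may bring in auxiliary points.

Our main result says that, with all of this freedom, the least possible number of terms lies between
$$2^{N/310}\qquad\text{and}\qquad 2^{8N}.$$
The lower bound applies to every nonzero bracket polynomial that vanishes when the points lie on a curve, with no restriction on its degree or its coefficients. An exponential bound persists if brackets are replaced by arbitrary rational functions of boundedly many points. So no criterion in the style of Menelaus, Ceva or Carnot, made from a few products of such quantities, can work in high degree. The upper bound uses auxiliary points with rational coordinates. Without auxiliary points we determine the answer up to a factor of $\log d$ in the exponent. Our constants are too weak to say anything useful about quartics. There we give a test with 1008 terms, but we do not find the shortest one.

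The closest earlier result that we know is due to Draisma, Kahle and Wiersig \cite{DKW}, who proved that a nonzero polynomial vanishing on all matrices of rank $r$ has at least $(r+1)!$ terms. They count monomials in independent variables, while brackets are far from independent. We draw on algebraic complexity theory to get around this. Kayal and Saha \cite{KaS} and Kumar and Saraf \cite{KuS} proved lower bounds for writing certain specially designed polynomials as sums of products of polynomials in few variables. Their tool was the method of projected shifted partial derivatives \cite{Kayal,KLSS}, and we use a version of it. Lower bounds for all multiples of a polynomial were proved in other settings by Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW} and by Andrews and Forbes \cite{AF}. From them we take the strategy of degenerating an unknown multiple to a known one. The main new ingredient is Theorem~\ref{thm:product}, an exponential lower bound for all multiples of a product of irreducible polynomials in separate variables.

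Section~\ref{sec:context} says precisely what a formula is and collects two tools. Section~\ref{sec:constructions} constructs formulas. Section~\ref{sec:product} proves the theorem on multiples, and Section~\ref{sec:main} applies it to points on curves and hypersurfaces. We finish with some exercises and open questions.

\section{Context}\label{sec:context}

\noindent{\bf The determinant.} We work over $\C$. The forms of degree $d$ on $\PP^n$ make up a vector space of dimension $N=\binom{n+d}{n}$. Given points $P_1,\ldots,P_N$, let $D$ be the determinant of the $N\times N$ matrix whose $i$th row lists the monomials of degree $d$ in the coordinates of $P_i$. The points lie on a hypersurface of degree $d$, possibly reducible or nonreduced, exactly when $D=0$. Unless we say otherwise, $n=2$. For $d=2$, the binomial (\ref{pascal}) is a nonzero constant times $D$; see \cite{RG}.

\noindent{\bf Formulas.} We abbreviate $[P_iP_jP_k]$ to $[ijk]$. A \emph{bracket polynomial} is a complex linear combination of products of brackets, and these products are its \emph{terms}. Besides the variable points $P_i$, we allow the brackets to contain any number of \emph{auxiliary points} with fixed coordinates. A \emph{formula for degree $d$} is a bracket polynomial $F$ such that
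\begin{enumerate}
\item $F$ is not the zero polynomial in the coordinates of $P_1,\ldots,P_N$, and
\item $F$ vanishes whenever $P_1,\ldots,P_N$ lie on a curve of degree $d$.
\end{enumerate}
This definition is deliberately generous, since we do not ask for a converse to (2). Denominators that are bracket monomials can be cleared without changing the number of terms. A criterion that is valid only when no three of the points are collinear becomes a formula when we multiply by the product of all the brackets $[ijk]$. Auxiliary points that are free to move can be frozen in general position.

The First Fundamental Theorem of invariant theory \cite{Sturmfels} says that $D$ itself is a bracket polynomial with no auxiliary points. Its terms have degree $d$ in each point, so they lie in a vector space of dimension $N^N$. Hence $N^N$ terms always suffice for $D$.

\noindent{\bf Short polynomials.} The only property of a bracket that our lower bound uses is that it involves few of the points. Call a polynomial in variables $y_1,y_2,\ldots$ a \emph{$\tau$-product} if it is a product of polynomials that each involve at most $\tau$ of the variables. There is no limit on the number of factors or on their degrees. Call a polynomial \emph{$(\tau,M)$-short} if it is a limit, uniformly on compact sets, of sums of $M$ $\tau$-products. Allowing limits lets us pass to leading terms.

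\begin{lemma}\label{lem:limit}
Let $F$ be a nonzero $(\tau,M)$-short polynomial.
\begin{enumerate}
\item[(a)] Multiplying $F$ by a constant, or substituting $a_i+c_iy_i$ for each $y_i$ with $a_i,c_i\in\C$, gives a $(\tau,M)$-short polynomial.
\item[(b)] Substitute $a_i+t^{\omega_i}y_i$ for each $y_i$, where the $\omega_i$ are integers, and expand in powers of $t$. The coefficient of the lowest power of $t$ that occurs is $(\tau,M)$-short.
\end{enumerate}
\end{lemma}

\begin{proof}
The operations in (a) send $\tau$-products to $\tau$-products and respect uniform convergence on compact sets. In (b), divide by the lowest power of $t$. The result is short for each $t\neq0$ by (a), and it converges to the required coefficient as $t\to 0$. A polynomial that is a limit of $(\tau,M)$-short polynomials is itself $(\tau,M)$-short.
\end{proof}

\noindent{\bf Functions on a cube.} Every function on $\{0,1\}^b$ is a unique linear combination of the monomials $x^T=\prod_{i\in T}x_i$. Let $V_a$ be the span of those with $|T|\le a$, so that $V_a=0$ for $a<0$. Then $V_aV_{a'}\subseteq V_{a+a'}$, and a function that depends on only $a$ coordinates lies in $V_a$. For $0<q<1$ we have
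\begin{equation}\label{cubeseries}
\sum_{a\ge0}(\dim V_a)\,q^a=\frac{(1+q)^b}{1-q}.
\end{equation}
Put $\kappa=\lfloor b/2\rfloor$. Let $\delta$ be the function that equals 1 at the vertices with exactly $\kappa$ ones and 0 elsewhere. We need to know that multiplying by $\delta$ takes us far from the functions of low degree.

\begin{lemma}\label{lem:cube}
If $0\le i\le a$ and $a+i<b$, then $\dim(V_a+\delta V_i)\ge\dim V_a+\binom bi$.
\end{lemma}

\begin{proof}
Suppose that $f\in V_i$ and $\delta f\in V_a$. Then $\delta f\bar f$ lies in $V_{b-1}$. Every function $g\in V_{b-1}$ satisfies $\sum_x(-1)^{x_1+\cdots+x_b}g(x)=0$, as one checks on monomials. For $g=\delta f\bar f$ this sum is $(-1)^\kappa\sum_x\delta(x)|f(x)|^2$, so $\delta f=0$. Thus $V_a\cap\delta V_i=0$.

Gottlieb's Theorem \cite{Gottlieb} says that, for $i\le\kappa\le b-i$, the $0/1$ matrix recording which $i$-element subsets of $\{1,\ldots,b\}$ lie in which $\kappa$-element subsets has rank $\binom bi$ in characteristic zero. It applies here because $2i<b$. So the functions $\delta x^T$ with $|T|=i$ are linearly independent, and $\dim\delta V_i\ge\binom bi$.
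\end{proof}

\section{Bracket Constructions}\label{sec:constructions}

We give three constructions of formulas. The first two are Laplace expansions of a classical kind, and we claim no novelty for the method. The third is the one that matches our lower bound.

\noindent{\bf Construction 1: Fifteen points on a quartic.} Suppose that no three of $P_1,\ldots,P_4$ are collinear and that $P_5$ is different from these four points. The line pairs
$$Q_1(X)=[12X][34X]\qquad\text{and}\qquad Q_2(X)=[13X][24X]$$
have no common component and meet exactly at $P_1,\ldots,P_4$. Let $W$ be the 5-dimensional space of quadratic forms vanishing at $P_5$. A nonzero element of $Q_1W\cap Q_2W$ would be a constant times $Q_1Q_2$, which would force both $Q_1$ and $Q_2$ to vanish at $P_5$. So $Q_1W+Q_2W$ has dimension 10. Five distinct points impose independent conditions on quartics, so this is the space of all quartics through $P_1,\ldots,P_5$.

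The fifteen points therefore lie on a quartic exactly when the $10\times10$ matrix obtained by evaluating a basis of $Q_1W\oplus Q_2W$ at $P_6,\ldots,P_{15}$ is singular. The determinant of a basis of $W$ evaluated at five points indexed by $I$ is $C(5,I)$ times a nonzero constant that does not depend on $I$. Expanding along the first five columns, we find that the condition is
$$\sum_{I}(-1)^{\sum_{i\in I}i}\;C(5,I)\,C(5,I')\prod_{i\in I}[12i][34i]\prod_{i\in I'}[13i][24i]=0.$$
Here $I$ runs over the 5-element subsets of $\{6,\ldots,15\}$, $I'$ is its complement, and both are listed in increasing order. There are $4\binom{10}{5}=1008$ terms. This formula has degree 28 in the brackets, so it is a proper multiple of $D$, which has degree 20.

\noindent{\bf Construction 2: A formula with at most $(d+1)^N$ terms and no auxiliary points.} Use $x=[23X]$, $y=[31X]$ and $z=[12X]$ as coordinates of a point $X$. This change of coordinates multiplies $D$ by a power of $[123]$. Group the monomials of degree $d$ into blocks
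$$z^{d-k}x^k,\quad z^{d-k}x^{k-1}y,\quad\ldots,\quad z^{d-k}y^k\qquad(k=0,\ldots,d).$$
Since $x(P_i)y(P_j)-x(P_j)y(P_i)=[123][3ij]$, Vandermonde's formula shows that the minor formed by block $k$ and a set $I$ of $k+1$ points is the single term
$$\pm\prod_{i\in I}[12i]^{d-k}\prod_{i<j\text{ in }I}[123][3ij].$$
The Laplace expansion along the blocks has one term for each way of distributing the points among the $d+1$ blocks with the right sizes. There are at most $(d+1)^N$ such ways.

\noindent{\bf Construction 3: A formula with at most $2^{8N}$ terms.} The idea is that $D^2$ depends on the points through only $O(N)$ power sums. Pratt \cite{Pratt} used the same feature of Hankel determinants to bound Waring ranks. We then trade each power sum for a product of lines, in the spirit of Kumar \cite{Kumar}, and remove the error by interpolation.

Work in the chart $z=1$, and put $m=2d$ and $K=\binom{m+2}{2}\le4N$. Choose linear forms $\ell_1,\ldots,\ell_K$ with positive rational coefficients whose $m$th powers are a basis for the forms of degree $m$. Set $s_k=\sum_i\ell_k(P_i)^m$. If $A$ is the matrix whose determinant is $D$, then each entry of $A^{\mathsf T}A$ is the sum over the points of a monomial of degree $m$. Each entry is therefore a linear combination of the $s_k$, and
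$$D^2=\Phi(s_1,\ldots,s_K)$$
for a homogeneous polynomial $\Phi$ of degree $N$ with rational coefficients.

Introduce a parameter $u$ and define
$$T_k=\prod_{i=1}^N\prod_{r=0}^m\bigl(1+ru\,\ell_k(P_i)\bigr)^{(-1)^r\binom mr}=\frac{A_k}{B_k},$$
where $A_k$ collects the factors with $r$ even and $B_k$ those with $r$ odd. Both are polynomials in $u$ of degree at most $2^{m-1}N$ with constant term 1. The sum $\sum_r(-1)^r\binom mr r^j$ is 0 for $j<m$ and $(-1)^mm!$ for $j=m$. Taking the logarithm of $T_k$, we conclude that
$$1-T_k=(m-1)!\,s_k\,u^m+O(u^{m+1}).$$
It follows that
$$\Psi(u)=\Phi(1-T_1,\ldots,1-T_K)\prod_kB_k^N=\bigl((m-1)!\bigr)^ND^2\,u^{mN}+O(u^{mN+1}).$$

Now $\Phi(1-T_1,\ldots,1-T_K)$ is a polynomial of degree at most $N$ in the $K$ quantities $T_k$. So $\Psi$ is a linear combination of at most $\binom{K+N}{N}\le2^{K+N}$ products $\prod_kA_k^{\alpha_k}B_k^{N-\alpha_k}$ with $0\le\alpha_k\le N$. In particular, $\Psi$ is a polynomial in $u$ of degree at most $\Delta=2^{m-1}KN^2$. By Lagrange interpolation, its coefficient of $u^{mN}$ is a rational linear combination of $\Psi(0),\Psi(1),\ldots,\Psi(\Delta)$. This writes $D^2$ as a combination of at most $(\Delta+1)2^{K+N}$ products of factors $1+ru\,\ell_k(P_i)$.

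To return to homogeneous coordinates, replace these factors by $(z+ru\,\ell_k)(P_i)$ and pad the terms with factors $z(P_i)$. Every factor is now a nonzero rational linear form evaluated at one of the points, so it is a bracket $[EE'P_i]$ with rational auxiliary points $E$ and $E'$. The resulting bracket polynomial equals $D^2$ times a power of $\prod_iz(P_i)$. It is an exact test for all points off the line at infinity. Finally $2d+1\le N$ and $N^3<4^N$, so $\Delta\le2^{2d+1}N^3<2^{3N}$, and there are at most $2^{8N}$ terms.

The construction works in the same way in $\PP^n$ for $n\ge2$, where a bracket has $n+1$ entries. There $K=\binom{n+2d}{n}\le2^nN$ and $\Delta<2^{3N+n-2}\le 2^{4N}$, so we get at most $2^{(2^n+5)N}$ terms.

\section{Multiples of a Product}\label{sec:product}

An irreducible polynomial that involves more than $\tau$ variables is not a $\tau$-product, so it takes at least two summands to write it. We show that $s$ such polynomials in separate variables require exponentially many summands, and that no multiplier can help. The multiplier is allowed to involve further variables.

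\begin{theorem}\label{thm:product}
Let $b\ge\tau\ge1$. Let $f_1,\ldots,f_s$ be irreducible polynomials in pairwise disjoint sets of variables, each involving more than $b$ variables. If some nonzero multiple of $f_1\cdots f_s$ is $(\tau,M)$-short, then for every $q$ with $0<q<1$,
\begin{equation}\label{gamma}
M\ge\gamma^s,\qquad\text{where}\qquad\gamma=1+\frac{(1-q)\,q^{\tau-1}}{(1+q)^b}\sum_{0\le i\le(b-\tau)/2}\binom biq^i.
\end{equation}
In particular, $M\ge(28/27)^s$ if $b=\tau=3$, and $M\ge2^{s/(8\tau)}$ if $b=36\tau^2$.
\end{theorem}

The proof uses two lemmas. The first one gets rid of the unknown multiplier.

\begin{lemma}\label{lem:normal}
Under the hypotheses of Theorem~\ref{thm:product}, there are positive integers $m_1,\ldots,m_s$ such that
\begin{equation}\label{G}
G=\prod_{j=1}^s(z_j+x_{j1}+\cdots+x_{jb})^{m_j}
\end{equation}
is $(\tau,M)$-short, where the $z_j$ and $x_{ji}$ are distinct variables.
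\end{lemma}

\begin{proof}
Let $F$ be the short multiple, and let $Y_j$ be the set of variables that occur in $f_j$. The partial derivatives of $f_j$ with respect to the variables in $Y_j$ are nonzero and have smaller degree than $f_j$. As $f_j$ is irreducible, it does not divide their product. So there is a point of $\{f_j=0\}$ at which none of them vanishes. The sets $Y_j$ are disjoint, so we can find a point $a$ of $Z=\{f_1=\cdots=f_s=0\}$ with this property for every $j$.

Near $a$, the functions $u_j=f_j$ are part of a system of holomorphic coordinates $(u,v)$. Expand
$$F=\sum_\mu c_\mu(v)\,u_1^{\mu_1}\cdots u_s^{\mu_s}.$$
Since $f_1\cdots f_s$ divides $F$, only exponents with every $\mu_j\ge1$ occur. Let $h$ be the least value of $|\mu|=\mu_1+\cdots+\mu_s$ for which $c_\mu$ is not identically zero. Moving $a$ slightly within $Z$, we may assume that $c_\mu(a)\ne0$ for some $\mu$ with $|\mu|=h$. Let $\lambda_j$ be the differential of $f_j$ at $a$. It is a linear form in the variables $Y_j$, and all of its coefficients are nonzero. We have
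$$F(a+ty)=t^h\sum_{|\mu|=h}c_\mu(a)\,\lambda_1(y)^{\mu_1}\cdots\lambda_s(y)^{\mu_s}+O(t^{h+1}).$$
The sum is nonzero because the $\lambda_j$ are linearly independent, and it is short by Lemma~\ref{lem:limit}(b).

Next multiply the variables in $Y_j$ by $t^{(h+1)^j}$. Different exponents $\mu$ in the sum now receive different powers of $t$. So Lemma~\ref{lem:limit}(b) shows that a single product $\lambda_1^{m_1}\cdots\lambda_s^{m_s}$ is short, with every $m_j\ge1$. To reach (\ref{G}), keep $b+1$ variables from each $Y_j$, rescale them, and set all other variables to zero.
\end{proof}

The second lemma gives a quantity that is small for short polynomials. We shall differentiate with respect to the $z_j$ and let the $x_{ji}$ run over the cube $\Omega=\{0,1\}^{bs}$. Let $\mathcal V_L$ be the space of functions on $\Omega$ of degree at most $L$. For $S\subseteq\{1,\ldots,s\}$, write $\partial_S=\prod_{j\in S}\partial/\partial z_j$. Fix a complex number $\zeta$. For a polynomial $H$ in the $z_j$ and $x_{ji}$, define a space of functions on $\Omega$ by
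$$E_L(H)=\operatorname{span}\Bigl\{\,x^T\cdot(\partial_SH)\big|_{z_1=\cdots=z_s=\zeta}\;:\;|T|+(\tau-1)|S|\le L\,\Bigr\}.$$

\begin{lemma}\label{lem:rank}
If $H$ is $(\tau,M)$-short, then $\dim E_L(H)\le M\dim\mathcal V_L$ for all $L\ge0$ and all $\zeta$.
\end{lemma}

\begin{proof}
The dimension of $E_L(H)$ is the rank of a finite matrix whose entries are values of $H$ and its derivatives. Uniform convergence on compact subsets of complex space implies convergence of derivatives, so an upper bound on this rank passes to limits. Also $E_L(H+H')\subseteq E_L(H)+E_L(H')$. It is therefore enough to prove that $\dim E_L(H)\le\dim\mathcal V_L$ for a single $\tau$-product $H=\prod_kg_k$. After adding small constants to the factors, we may assume that no $g_k$ vanishes at any of the finitely many points with $z=(\zeta,\ldots,\zeta)$ and $x\in\Omega$.

By the product rule,
$$\frac{\partial_SH}{H}=\sum\prod_k\frac{\partial_{S_k}g_k}{g_k},$$
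where the sum is over all ways of splitting $S$ into disjoint, possibly empty, sets $S_k$. The factors with $S_k$ empty equal 1, and there are at most $|S|$ others. If $S_k$ is nonempty and $\partial_{S_k}g_k\ne0$, then $g_k$ involves some $z_j$. It then involves at most $\tau-1$ of the $x$ variables, so the quotient, as a function on $\Omega$, lies in $\mathcal V_{\tau-1}$. Hence $\partial_SH/H\in\mathcal V_{(\tau-1)|S|}$, and $E_L(H)\subseteq H\cdot\mathcal V_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take $G$ from Lemma~\ref{lem:normal}, and put $\zeta=\varepsilon-\kappa$ with $0<\varepsilon<1$. On $\Omega$, the $j$th linear factor of $G$ becomes
$$\lambda_j=\varepsilon-\kappa+x_{j1}+\cdots+x_{jb},$$
which is nowhere zero. Moreover $\partial_SG=G\prod_{j\in S}(m_j/\lambda_j)$. Dividing by $G$ and by nonzero constants, we see that $E_L(G)$ has the same dimension as the span of the functions
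$$x^T\prod_{j\in S}\frac{\varepsilon}{\lambda_j},\qquad|T|+(\tau-1)|S|\le L.$$
The exponents $m_j$ have disappeared, and this is why the degree of the multiplier does not matter.

As $\varepsilon\to0$, the function $\varepsilon/\lambda_j$ tends to $\delta_j=\delta(x_{j1},\ldots,x_{jb})$. The rank of a matrix cannot go up in a limit. So Lemma~\ref{lem:rank} gives
\begin{equation}\label{compare}
\dim\mathcal U_L\le M\dim\mathcal V_L,\qquad\text{where}\qquad\mathcal U_L=\operatorname{span}\Bigl\{x^T\prod_{j\in S}\delta_j:\;|T|+(\tau-1)|S|\le L\Bigr\}.
\end{equation}

We compute the left side one block of variables at a time. On the cube $\{0,1\}^b$, put
$$U_a=V_a+\delta V_{a-\tau+1}.$$
These spaces increase with $a$, and $U_b$ contains all functions. Choose a basis for the functions on $\{0,1\}^b$, and give its elements weights, so that $U_a$ is spanned by the elements of weight at most $a$. Let $w(q)$ be the sum of $q^{\text{weight}}$ over this basis, so that $\sum_a(\dim U_a)q^a=w(q)/(1-q)$. The functions on $\Omega$ form the $s$th tensor power of the functions on $\{0,1\}^b$, and
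$$\mathcal U_L=\sum_{a_1+\cdots+a_s\le L}U_{a_1}\otimes\cdots\otimes U_{a_s}.$$
Thus $\mathcal U_L$ has a basis consisting of the tensor products of total weight at most $L$, and $\sum_L(\dim\mathcal U_L)q^L=w(q)^s/(1-q)$. Multiply (\ref{compare}) by $q^L$, sum over $L$, and use (\ref{cubeseries}) for the cube $\Omega$. The result is
$$w(q)^s\le M(1+q)^{bs}.$$
We always have $\dim U_a\ge\dim V_a$. When $a=i+\tau-1$ with $0\le i\le(b-\tau)/2$, Lemma~\ref{lem:cube} improves this to $\dim U_a\ge\dim V_a+\binom bi$. Hence
$$w(q)\ge(1+q)^b+(1-q)\sum_{0\le i\le(b-\tau)/2}\binom biq^{i+\tau-1},$$
which proves (\ref{gamma}).

For $b=\tau=3$, the choice $q=1/2$ gives $\gamma=28/27$. For $b=36\tau^2$, take $q=\tau/(\tau+1)$, so that $q^{\tau-1}>1/e$. Then
$$\gamma=1+(1-q)\,q^{\tau-1}\Pr\bigl[X\le(b-\tau)/2\bigr],$$
where $X$ counts the successes in $b$ independent trials with success probability $q/(1+q)=\tau/(2\tau+1)$. The mean of $X$ is $b/2-b/(4\tau+2)\le b/2-6\tau$, and its variance is at most $9\tau^2$. By Chebyshev's inequality the probability is at least $1-9/(5.5)^2>0.7$. Therefore
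$$\gamma>1+\frac{0.7}{e(\tau+1)}>1+\frac1{8\tau}\ge2^{1/(8\tau)}.\qedhere$$
\end{proof}

\section{Points on a Curve of Degree $d$}\label{sec:main}

Theorem~\ref{thm:product} needs a product, and $D$ does not come to us as one. We make it fall apart by sending small groups of points off to infinity at different rates, so that each group sees only a small box of monomials. Draisma \cite{Draisma} used Voronoi partitions of monomials in a similar way to study secant varieties. It costs nothing to carry this out in $\PP^n$ for any $n\ge2$.

Use affine coordinates $p_i\in\C^n$ for the points, and call the first two coordinates of $p_i$ by the names $x_i$ and $y_i$. Then $D=\det(p_i^{\,a})$, where $a$ runs over the set $\mathcal A$ of vectors of $n$ nonnegative integers with sum $|a|\le d$. Fix $k\ge2$ and tile $\mathbb Z^n$ with the boxes
$$\{kr_1,\ldots,kr_1+k-1\}\times\{2r_2,2r_2+1\}\times\{r_3\}\times\cdots\times\{r_n\},\qquad r\in\mathbb Z^n.$$
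Let $\mathcal A_1,\mathcal A_2,\ldots$ be the nonempty intersections of the boxes with $\mathcal A$, and let $c_j$ be the center of the box containing $\mathcal A_j$. Call a box \emph{full} if it lies inside $\mathcal A$. Split the indices $1,\ldots,N$ into groups $I_j$ with $|I_j|=|\mathcal A_j|$. For $i\in I_j$, multiply the $n$ coordinates of $p_i$ by the powers of $t$ whose exponents are the entries of the integer vector $2c_j$. For a nonzero polynomial $F$ in the coordinates of the points, let $F^*$ be the coefficient of the highest power of $t$ after this substitution. Note that $(FG)^*=F^*G^*$.

\begin{lemma}\label{lem:boxes}
For each full box, $D^*$ is divisible by the $2k\times2k$ determinant
$$f_j=\det\bigl(1,\;x_i,\;\ldots,\;x_i^{k-1},\;y_i,\;x_iy_i,\;\ldots,\;x_i^{k-1}y_i\bigr)_{i\in I_j}.$$
If the $x_i$ are given distinct numerical values, then $f_j$ is an irreducible polynomial that involves all $2k$ of the variables $y_i$ with $i\in I_j$.
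\end{lemma}

\begin{proof}
The terms of $D$ correspond to bijections $\sigma:\{1,\ldots,N\}\to\mathcal A$. Write $j(i)$ for the group that contains $i$. The term of $\sigma$ is multiplied by $t$ to the power
$$\sum_i2c_{j(i)}\cdot\sigma(i)=\sum_i\|c_{j(i)}\|^2+\sum_{a\in\mathcal A}\|a\|^2-\sum_i\|\sigma(i)-c_{j(i)}\|^2.$$
The first two sums on the right do not depend on $\sigma$. Every lattice point is strictly closer to the center of its own box than to the center of any other. So the exponent is largest exactly when $\sigma(I_j)=\mathcal A_j$ for all $j$, and
$$D^*=\pm\prod_j\det(p_i^{\,a})_{i\in I_j,\;a\in\mathcal A_j}.$$
For a full box, the $j$th factor is a monomial times $\pm f_j$.

Expand $f_j$ along its last $k$ columns. For each $k$-element subset $J\subset I_j$, the coefficient of $\prod_{i\in J}y_i$ is, up to sign, the product of the Vandermonde determinants of the $x_i$ for $i\in J$ and for $i\in I_j\setminus J$. All these coefficients are nonzero, and no other monomials occur. Suppose that $f_j=gg'$ with both factors nonconstant. They are homogeneous, and they involve disjoint sets of variables because $f_j$ has degree 1 in each variable. Then every $J$ contains exactly $\deg g$ of the variables of $g$. This is impossible, since we can exchange a variable of $g$ for a variable of $g'$ in a suitable $J$.
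\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $N=\binom{d+2}{2}$. Every formula for degree $d$ has at least
$$(28/27)^{(d^2-1)/8}\ge2^{N/310}$$
terms. There is a formula with at most $2^{8N}$ terms, and there is a formula without auxiliary points that has at most $(d+1)^N$ terms.
\end{theorem}

The same argument gives the following extension, and we prove the two together.

\begin{theorem}\label{thm:general}
Let $n\ge2$, $\tau\ge1$, $d\ge19\tau^2$ and $N=\binom{n+d}{n}$. Let $F$ be a nonzero polynomial in the homogeneous coordinates of $N$ points of $\PP^n$ that vanishes whenever the points lie on a hypersurface of degree $d$. If $F$ is a sum of $M$ products of polynomials, each involving at most $\tau$ of the points, then
$$\log_2M\ge\frac1{304\,\tau^3}\binom{n+d-19\tau^2}{n}.$$
Some such $F$ has $M\le2^{(2^n+5)N}$, with every factor a bracket containing just one of the points. So for fixed $n$ and $\tau$, the least possible $M$ is $2^{\Theta(d^n)}$.
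\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
The upper bounds are Constructions 2 and 3. For the lower bounds, let $F$ be as in Theorem~\ref{thm:general}, but with no restriction on $d$ for now. A formula for degree $d$ with $M$ terms is the case $n=2$ and $\tau=3$.

Take $\rho_i(p_i,1)$ as the homogeneous coordinates of the $i$th point. For general nonzero constants $\rho_i$, this turns $F$ into a nonzero polynomial in the affine coordinates, which we again call $F$. It vanishes wherever $D$ does, so by the Nullstellensatz $D$ divides a power of $F$. Hence $D^*$ divides a power of $F^*$.

Give numerical values to all coordinates except $y_1,\ldots,y_N$. Choose them so that the $x_i$ are distinct and $F^*$ becomes a nonzero polynomial $F^\circ(y_1,\ldots,y_N)$. Let $s$ be the number of full boxes. By Lemma~\ref{lem:boxes}, these boxes give $s$ irreducible polynomials $f_j$, in disjoint sets of $2k$ variables, each dividing a power of $F^\circ$. Therefore their product divides $F^\circ$.

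Each point now carries a single variable. So for each nonzero value of $t$, the rescaled and specialized polynomial $F$ is a sum of $M$ $\tau$-products in $y_1,\ldots,y_N$. Dividing by the highest power of $t$ and letting $t\to\infty$, we see that $F^\circ$ is $(\tau,M)$-short. Thus Theorem~\ref{thm:product} applies with any $b$ such that $\tau\le b<2k$.

For Theorem~\ref{thm:main}, take $k=2$ and $b=\tau=3$. The full boxes are those with $r_1,r_2\ge0$ and $2r_1+2r_2+2\le d$, so
$$s=\binom{\lfloor d/2\rfloor+1}{2}\ge\frac{d^2-1}8\ge\frac N{16}.$$
We conclude that $M\ge(28/27)^s$. The second form of the bound follows from $\log_2(28/27)>16/310$.

For Theorem~\ref{thm:general}, take $k=19\tau^2$ and $b=36\tau^2$. Every $a\in\mathcal A$ with $|a|\le d-k$ lies in a full box, and a box has $2k$ elements. So $s\ge\binom{n+d-k}{n}/(2k)$, and the bound $M\ge2^{s/(8\tau)}$ is the one we want.
\end{proof}

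The lower bound in Theorem~\ref{thm:main} applies in particular to $D$. Together with the estimate $N^N$ from Section~\ref{sec:context}, it shows that the shortest bracket expression for the determinant itself, with no multiplier and no auxiliary points, has $2^{d^{2+o(1)}}$ terms.

Theorem~\ref{thm:general} reaches well beyond brackets. Consider an equation stating that a sum of $M$ products vanishes, where each factor is a rational function of at most $\tau$ of the points. A factor might be a ratio of oriented lengths or of areas. It might be the cross ratio of four points obtained from $\tau$ of the given ones by any straightedge construction. Suppose that the equation is not an identity, but that it holds for points on a curve of degree $d$ whenever it makes sense. Multiplying by the square of the product of all the denominators gives a polynomial $F$ with the same $M$ to which the theorem applies. So for fixed $\tau$, every such equation has $2^{\Omega(d^2)}$ summands.

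\noindent{\bf Example.} For quartics, with $k=2$, the fifteen monomials fall into the three full boxes
$$\{1,x,y,xy\},\qquad x^2\{1,x,y,xy\},\qquad y^2\{1,x,y,xy\},$$
and the three leftovers $x^4$, $x^2y^2$ and $y^4$. So $D^*$ is, up to sign, a monomial times three determinants $\det(1,x_i,y_i,x_iy_i)$. Each of these vanishes when its four points lie on a conic through $[1:0:0]$ and $[0:1:0]$. If we move these two points to the circular points at infinity, then the question about fifteen points on a quartic has broken into three independent questions about four points on a circle. Three circles are too few to give an interesting bound. In degree 100, however, there are 1275 of them, and every formula has more than $10^{20}$ terms.

\section{Extensions and Exercises}

The exercises below are not used in the proofs. Background on brackets can be found in the books of Richter-Gebert \cite{RG} and Sturmfels \cite{Sturmfels}.

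\noindent{\bf Problem 1.} Replace $W$ in Construction 1 by the space of linear forms. Obtain a test with 20 terms for ten points to lie on a cubic, valid when no three of the first four points are collinear.

\noindent{\bf Problem 2.} Show that for $d\ge3$ no formula without auxiliary points has just two terms. It helps to find $N$ points on a curve of degree $d$ that contain exactly one collinear triple. Why is this impossible for conics?

\noindent{\bf Problem 3.} Let $Q$ be a product of at most $\tau$ linear forms. Use $(e^{\varepsilon Q}-1)/\varepsilon$ to show that $Q$ is $(\tau,2)$-short. Deduce that a product of $s$ linear forms is $(\tau,2^{\lceil s/\tau\rceil})$-short. So the exponent $s/(8\tau)$ in Theorem~\ref{thm:product} is best possible apart from the constant 8.

Several questions remain open. Without auxiliary points, the logarithm of the least number of terms lies between constant multiples of $d^2$ and $d^2\log d$. Our lower bound cannot tell whether auxiliary points are present, so by Construction 3 it cannot close this gap from below. We also do not know whether a polynomial that vanishes on all sets of $m$ points on a curve of degree $d$ can be short when $m$ is much larger than $N$. For quadrics in $\PP^n$ with $n$ large, a bracket involves too many points for Theorem~\ref{thm:general} to apply. Finally, the shortest bracket expression for the $15\times15$ determinant of Traves and Wehlau's problem is still unknown. Theorem~\ref{thm:main} shows that it cannot belong to a family of formulas whose length grows polynomially, or even as $2^{o(d^2)}$.

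\end{document}
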